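\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{prob}{Problem}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\cf}{\chi_{\mathrm{cf}}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A power improvement of the Keevash--Zhao bound on the codegree Tur\'an density of projective geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma(\PG_m(q))$ be the codegree Tur\'an density of the hypergraph of points and lines of the $m$-dimensional projective space over $\F_q$. Keevash and Zhao (JCT-B, 2007) proved that $\gamma(\PG_m(q))\le 1-\frac1m$, and for odd $q$ equality is known for all $m\le 4$. We show that, for every $q\ge4$, this bound does not give the right order of magnitude of $1-\gamma(\PG_m(q))$. For $q\ge 7$ it is off by a power of $m$: there is $\delta=\delta(q)>0$ such that $\gamma(\PG_m(q))\le 1-m^{\delta-1}$ for all large $m$. We also prove that, for every fixed $q$, the quantity $1/(1-\gamma(\PG_m(q)))$ is polynomially equivalent to the conflict-free chromatic number of $\PG_m(q)$. It follows from our results that for each $q\ne3$ the Keevash--Zhao bound is attained in only finitely many dimensions.
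\end{abstract}

\section{Introduction}\label{sec1}

By a $k$-graph we mean a hypergraph all of whose edges have size $k$. The classical Tur\'an problem asks how many edges force a $k$-graph on $N$ vertices to contain a given $k$-graph $F$. For $k\ge3$ even the asymptotic answer is known for very few $F$.

Mubayi and Zhao \cite{MZ} studied the version of this problem in which the number of edges is replaced by a local condition. The \emph{minimum codegree} $\delta_{\co}(H)$ of a $k$-graph $H$ is the largest $d$ such that any $k-1$ vertices of $H$ lie together in at least $d$ edges. Write $\ex_{\co}(N,F)$ for the largest minimum codegree of an $F$-free $k$-graph on $N$ vertices. They proved that the limit
\[
\gamma(F):=\lim_{N\to\infty}\frac{\ex_{\co}(N,F)}{N}
\]
exists. It is called the \emph{codegree Tur\'an density} of $F$.

Projective geometries have been a main test case for this parameter. For a prime power $q$, let $\PG_m(q)$ be the $(q+1)$-graph whose vertices are the points, and whose edges are the lines, of the projective space of $\F_q^{m+1}$. Mubayi \cite{M} proved that the Fano plane $\PG_2(2)$ has codegree Tur\'an density $\frac12$, and Keevash and Zhao found a bound valid in all dimensions.

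\begin{theo}[Keevash and Zhao \cite{KZ}]\label{thm0}
For every $m$ and every prime power $q$, we have $\gamma(\PG_m(q))\le 1-\frac1m$.
\end{theo}

The exact values found so far all agree with this bound. For odd $q$, equality was proved by Keevash and Zhao \cite{KZ} when $m=2$, by Zhang and Ge \cite{ZG} when $m=3$, and recently by Fang and Chen \cite{FC} when $m=4$. Equality also holds for $m\in\{2,3\}$ when $q\equiv2\pmod 3$ \cite{KZ,ZG}. To our knowledge the only exception in the literature is $q=4$: Keevash \cite{K} showed that $\gamma(\PG_2(4))<\frac12$, and Fang and Chen \cite{FC} deduced strict inequality for all $m\ge2$. Their deduction improves Theorem \ref{thm0} by a term of order $m^{-2}$. These results suggest the following question.

\begin{prob}\label{prob1}
Is $\gamma(\PG_m(q))=1-\frac1m$ for all $m$ when $q$ is odd? Is it at least true that $1-\gamma(\PG_m(q))=\Theta(1/m)$ for each fixed $q$?
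\end{prob}

Our main theorem answers both parts in the negative for every $q\ge4$.

\begin{theo}\label{th1}
For every prime power $q\ge4$ there is $c=c(q)>0$ such that, for all sufficiently large $m$,
\[
\gamma(\PG_m(q))\le
\begin{cases}
1-\dfrac{c\,m^{1/(22q+44)}}{m} & \text{if } q\ge7,\\[3mm]
1-\dfrac{c\log\log m}{m} & \text{if } q\in\{4,5\}.
\end{cases}
\]
\end{theo}

The proof has two independent parts. The first relates the codegree problem to a coloring problem. Following Even, Lotker, Ron and Smorodinsky \cite{ELRS}, call a vertex coloring of a hypergraph $F$ \emph{conflict-free} if on every edge some color occurs exactly once. Let $\cf(F)$ be the least number of colors in such a coloring.

\begin{theo}\label{th2}
Let $q$ be a prime power, let $n\ge2$, and put $K=\cf(\PG_{n-1}(q))$.
\begin{itemize}
\item[(i)] We have $\displaystyle \gamma(\PG_{n-1}(q))\ge 1-\frac{\lfloor q/2\rfloor}{K-1}$.
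\item[(ii)] For every integer $s\ge1$ and every $\eta\in(0,1)$,
\[
\frac{1}{1-\gamma(\PG_{sn-1}(q))}\le \frac{K^{q+1}}{\eta}+\frac{(s-1)K}{1-\eta}.
\]
\end{itemize}
\end{theo}

\begin{remark}
Taking $s=1$ and $\eta\to1$ gives
\[
\frac{\cf(\PG_m(q))-1}{\lfloor q/2\rfloor}\le\frac1{1-\gamma(\PG_m(q))}\le \cf(\PG_m(q))^{q+1}.
\]
Thus the two parameters are polynomially equivalent for fixed $q$.
\end{remark}

Coloring each point by the position of its first nonzero coordinate shows that $\cf(\PG_m(q))\le m+1$. The second part of the proof is a construction with far fewer colors.

\begin{theo}\label{th3}
For fixed $q$ and $m\to\infty$, we have $\cf(\PG_m(q))=O(m^{21/22})$ if $q\ge7$, and $\cf(\PG_m(q))=O(m/\log\log m)$ if $q\in\{4,5\}$.
\end{theo}

The closest earlier work on colorings is due to Bishnoi, Cames van Batenburg and Ravi \cite{BCR}. They require only that no line be monochromatic, and their upper bounds are linear in $m$. For $q=2$ the two kinds of coloring coincide, and they prove that $\cf(\PG_{n-1}(2))\le\lfloor 2n/3\rfloor+1$. Together with this bound, our theorems give the following corollary.

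\begin{cor}\label{cor}
Let $\rho(q)=\sup_{n\ge2} n/\cf(\PG_{n-1}(q))\in[1,\infty]$. Then
\[
\rho(q)\le\liminf_{m\to\infty} m\bigl(1-\gamma(\PG_m(q))\bigr)\le\limsup_{m\to\infty} m\bigl(1-\gamma(\PG_m(q))\bigr)\le\lfloor q/2\rfloor\rho(q).
\]
For every prime power $q\ne3$, equality holds in Theorem \ref{thm0} for only finitely many $m$.
\end{cor}

The proof of Theorem \ref{th2} builds on the observation of Keevash and Zhao \cite{KZ} that $\PG_m(q)$ embeds in a blowup of $\PG_{m-1}(q)$ with one added vertex. Their induction raises the bound on $1/(1-\gamma)$ by one for each dimension. We obtain all points of a color class by repeatedly splitting a single point, so that we pay for each color instead.

The coloring in Theorem \ref{th3} uses quadratic and cubic forms. Level sets of low-degree forms are a familiar source of line-free sets, see Lin and Wolf \cite{LW}. One step of the construction adapts Linial's color reduction by cover-free families \cite{L}.

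\section{Proofs of the main results}

We represent each point of $\PG_{n-1}(q)$ by its \emph{normalized} vector $z\in\F_q^n$, whose first nonzero coordinate is $1$. The position $\ell(z)$ of this coordinate is the \emph{level} of $z$. Reduced row echelon form gives the following description of the lines.

\begin{lem}\label{lem:line}
Every line of $\PG_{n-1}(q)$ consists of points $y$ and $x_t=x+ty$ $(t\in\F_q)$, where $x,y$ are normalized, $\ell(x)<\ell(y)$, and $x$ vanishes at position $\ell(y)$. Each $x_t$ is normalized and has level $\ell(x)$.
\end{lem}

It is convenient to prove Theorem \ref{th2} in a limit setting. Let $I=[0,1)$ and let $\mu$ denote Lebesgue measure on any power of $I$. All sets below are Borel. A symmetric set $E\subseteq I^k$ is \emph{$\eps$-dense} if
\[
\mu\{z\in I:(u_1,\dots,u_{k-1},z)\notin E\}\le\eps
\]
for almost every $(u_1,\dots,u_{k-1})$. We say that $E$ \emph{contains} a $k$-graph $F$ if the maps $\varphi\in I^{V(F)}$ sending every edge into $E$ form a set of positive measure.

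Recall that $F$ is \emph{linear} if any two of its edges share at most one vertex. Projective geometries are linear. The next lemma is the compactness argument of Lov\'asz and Szegedy \cite{LS}, whose extension to linear hypergraphs is noted in \cite[Section 3]{Z}. We include the proof.

\begin{lem}\label{lem:limit}
For every linear $k$-graph $F$ there is a $(1-\gamma(F))$-dense set $E\subseteq I^k$ that does not contain $F$.
\end{lem}

\begin{proof}
Take $F$-free $k$-graphs $H_N$ on $N$ vertices with $\delta_{\co}(H_N)=(\gamma(F)+o(1))N$. Identify the vertices with $N$ equal subintervals of $I$, and let $W_N:I^k\to\{0,1\}$ be the indicator function of the edges. Put $\|W\|_\square=\sup|\int_{S_1\times\dots\times S_k}W|$, the supremum being over $S_1,\dots,S_k\subseteq I$.

Suppose that $U$ is obtained by averaging $W_N$ over the boxes of a vertex partition and that $\|W_N-U\|_\square>1/r$. The sets $S_i$ witnessing this may be taken to be vertex sets, and refining the partition by them increases $\|U\|_2^2$ by at least $r^{-2}$. As in \cite{FK}, we therefore get successively finer partitions of $V(H_N)$ whose averages $U_{N,r}$ satisfy $\|W_N-U_{N,r}\|_\square\le1/r$, where the number of parts of the $r$-th partition is bounded in terms of $r$ and $k$. Order the vertices so that all parts are intervals.

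Pass to a subsequence along which, for every $r$, the endpoints of these intervals and the values of $U_{N,r}$ converge. The limits $U_r$ form a bounded martingale, so they converge in $L^1$ to a symmetric function $W:I^k\to[0,1]$. Along the subsequence, $\|W_N-W\|_\square\to0$.

Let $t(F,W)=\int\prod_{e\in E(F)}W(\varphi|_e)\,d\varphi$. When the variables outside an edge $e$ are fixed, every other factor depends on at most one variable of $e$, because $F$ is linear. Replacing $W_N$ by $W$ one edge at a time thus gives
\[
|t(F,W_N)-t(F,W)|\le|E(F)|\,\|W_N-W\|_\square.
\]
Since $H_N$ is $F$-free, $t(F,W_N)=O(1/N)$, and so $t(F,W)=0$. Also, for every box $S\subseteq I^{k-1}$ we have $\int_{S\times I}W=\lim\int_{S\times I}W_N\ge\gamma(F)\mu(S)$. Hence $\int_I W(u,z)\,dz\ge\gamma(F)$ for almost every $u\in I^{k-1}$. The set $E=\{W>0\}$ has the required properties.
\end{proof}

Let $X$ and $Y$ be powers of $I$, where $Y$ may be a single point. For $x\in X$ let $C_d(x)$ be the dyadic cube of side $2^{-d}$ containing $x$. Given $B\subseteq X^r\times Y$, with sections $B_y\subseteq X^r$, define
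\[
\Delta_rB=\Bigl\{(x,y)\in X\times Y:\ \limsup_{d\to\infty}\frac{\mu(B_y\cap C_d(x)^r)}{\mu(C_d(x)^r)}>0\Bigr\}.
\]

\begin{lem}\label{lem:split}
Let $B\subseteq X^r\times Y$.
\begin{itemize}
\item[(i)] Let $(x,y)$ be any random element of $X\times Y$. Given $(x,y)$, choose $x_1,\dots,x_r$ independently and uniformly from $C_d(x)$. If $\Pr[(x_1,\dots,x_r,y)\notin B]\le p$ for all large $d$, then $\Pr[(x,y)\notin\Delta_rB]\le p$.
\item[(ii)] If $S\subseteq\Delta_rB$ has positive measure, then so does the set of all $(x_1,\dots,x_r,y)\in B$ such that $(x_i,y)\in S$ for every $i$.
\end{itemize}
\end{lem}

\begin{proof}
If $(x,y)\notin\Delta_rB$, then the conditional probability that $(x_1,\dots,x_r,y)\notin B$ tends to $1$. So (i) follows from Fatou's lemma.

For (ii), fix $y$ with $\mu(S_y)>0$ and take a Lebesgue density point $x\in S_y$ of $S_y$. The proportion of $C_d(x)^r$ occupied by $(S_y)^r$ tends to $1$, while the proportion occupied by $B_y$ does not tend to $0$. Hence $\mu(B_y\cap(S_y)^r)>0$. Now integrate over $y$.
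\end{proof}

We use (ii) as follows. Consider a finite system of conditions on finitely many variables, and call it \emph{feasible} if its solution set has positive measure. Suppose that one condition is $(x,y)\in\Delta_rB$, where $x$ is a variable and $y$ is a possibly empty tuple of other variables. To \emph{split} $x$ by this condition means to replace $x$ by new variables $x_1,\dots,x_r$, to impose on each $x_i$ every condition that involved $x$, and to add the condition $(x_1,\dots,x_r,y)\in B$.

By Lemma \ref{lem:split}(ii), with $Y$ the range of all variables other than $x$, splitting preserves feasibility. After any sequence of splittings, a condition once imposed on some variables holds for every choice of one descendant of each of them.

\vskip 2mm
\noindent\textbf{Proof of Theorem \ref{th2}}.
(i) Divide $N$ vertices as equally as possible into $K-1$ classes. Let the edges of $H$ be the $(q+1)$-sets that meet some class in exactly one vertex. A copy of $\PG_{n-1}(q)$ in $H$ would have a conflict-free coloring with $K-1$ colors, so there is none.

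Let $S$ be a $q$-set. If $S$ meets some class exactly once, then every new vertex outside that class extends $S$ to an edge. Otherwise $S$ meets at most $\lfloor q/2\rfloor$ classes, and every vertex outside them extends $S$ to an edge. Thus $\delta_{\co}(H)\ge(1-\frac{\lfloor q/2\rfloor}{K-1})N-O(1)$, which proves (i).

\vskip 0.3em
(ii) Put $\kappa_s=K^{q+1}/\eta+(s-1)K/(1-\eta)$ and $\eps=1/\kappa_s$. By Lemma \ref{lem:limit}, it is enough to prove that every $\eps$-dense set $E\subseteq I^{q+1}$ contains $\PG_{sn-1}(q)$. We use induction on $s$.

Fix a conflict-free coloring $f$ of $\PG_{n-1}(q)$ with color set $[K]$. Let $\Omega=I^K$, so that an element $\omega\in\Omega$ provides one point $\omega(a)\in I$ for each color $a$. We define two sets.
\begin{itemize}
\item The set $A\subseteq\Omega^q\times\Omega$ consists of the tuples $(\omega_t)_{t\in\F_q\cup\{\infty\}}$ such that $(\omega_t(a_t))_{t\in\F_q\cup\{\infty\}}\in E$ for every sequence of colors $(a_t)$ in which some color occurs exactly once.
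\item The set $B\subseteq I^q\times\Omega$ consists of the tuples $((u_t)_{t\in\F_q},\omega)$ such that $((u_t)_{t\in\F_q},\omega(a))\in E$ for every color $a$.
\end{itemize}
Then $\Delta_qA\subseteq\Omega^2$ and $\Delta_qB\subseteq I\times\Omega$. Let $\Gamma=\Delta_2(\Delta_qA)\subseteq\Omega$.

\vskip 0.5em
\noindent\textbf{Claim 1.} $\mu(\Gamma)\ge1-\eta$ and $\mu(\Delta_qB)\ge1-K\eps$.

\begin{proof}
Fix $d$ and $d'$. Choose $\omega\in\Omega$ uniformly, then $\omega',\omega_\infty$ independently and uniformly from $C_d(\omega)$, and then $\omega_t$ $(t\in\F_q)$ independently and uniformly from $C_{d'}(\omega')$. As dyadic cubes are product sets, the $K$ random vectors $(\omega_t(a))_{t\in\F_q\cup\{\infty\}}$, $a\in[K]$, are independent. Each has a bounded density and uniform marginals.

Suppose that $a_{t_0}$ occurs only once in $(a_t)$. Then $\omega_{t_0}(a_{t_0})$ is uniform and independent of the other $q$ points $\omega_t(a_t)$, whose joint distribution is absolutely continuous. Since $E$ is symmetric and $\eps$-dense, $(\omega_t(a_t))_t\notin E$ with probability at most $\eps$. Summing over the color sequences gives $\Pr[(\omega_t)_t\notin A]\le K^{q+1}\eps\le\eta$.

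Lemma \ref{lem:split}(i), applied as $d'\to\infty$, gives $\Pr[(\omega',\omega_\infty)\notin\Delta_qA]\le\eta$ for every $d$. A second application, as $d\to\infty$, gives $\Pr[\omega\notin\Gamma]\le\eta$.

Next choose $(u,\omega)\in I\times\Omega$ uniformly, and choose the $u_t$ independently and uniformly from $C_d(u)$. Each $\omega(a)$ is uniform and independent of $(u_t)_t$, so $\Pr[((u_t)_t,\omega)\notin B]\le K\eps$. Apply Lemma \ref{lem:split}(i) once more.
\end{proof}

For $\omega\in\Omega$ let $U_\omega=\{u\in I:(u,\omega)\in\Delta_qB\}$. By Claim 1, the average of $1-\mu(U_\omega)$ over $\omega\in\Gamma$ is at most $K\eps/(1-\eta)$. So the set of $\omega\in\Gamma$ with
\begin{equation}\label{eq:U}
\mu(U_\omega)\ge1-\frac{K\eps}{1-\eta}
\end{equation}
has positive measure.

Let $F'=\PG_{(s-1)n-1}(q)$, which is empty when $s=1$. Suppose that $s\ge2$ and that $\omega$ satisfies \eqref{eq:U}, that is, $\mu(U_\omega)\ge\eps\kappa_{s-1}$. Identify $U_\omega$, with its normalized measure, with $I$. The restriction of $E$ to $U_\omega$ is then $(1/\kappa_{s-1})$-dense, so it contains $F'$ by induction. Consequently, for every $s\ge1$, the following system in the variables $\omega\in\Omega$ and $u_p\in I$ $(p\in V(F'))$ is feasible:
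\begin{equation}\label{eq:system}
\omega\in\Gamma,\qquad (u_p,\omega)\in\Delta_qB\ \text{ for all } p,\qquad (u_p)_{p\in e}\in E\ \text{ for all } e\in E(F').
\end{equation}

Split $\omega$ into two variables by the condition $\omega\in\Delta_2(\Delta_qA)$. Split the second of them in the same way, and continue until there are $n$ variables $\omega^1,\dots,\omega^n$. They satisfy $(\omega^i,\omega^j)\in\Delta_qA$ for all $i<j$, and $(u_p,\omega^j)\in\Delta_qB$ for all $p$ and $j$.

We now perform steps $j=1,\dots,n$. Before step $j$ the variables are
\[
u_{p,v}\ \ (p\in V(F'),\ v\in\F_q^{j-1}),\qquad \omega_v\ \ (v\in\F_q^{j-1}\text{ normalized}),\qquad \omega^j,\dots,\omega^n.
\]
For $j=1$ this is the present list, with no variable of the middle kind. In step $j$ we do three things.
\begin{itemize}
\item Split each $u_{p,v}$ by the inherited condition $(u_{p,v},\omega^j)\in\Delta_qB$ into variables $u_{p,(v,t)}$, $t\in\F_q$.
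\item Split each $\omega_v$ by the condition $(\omega_v,\omega^j)\in\Delta_qA$ into variables $\omega_{(v,t)}$, $t\in\F_q$. This condition is present because $\omega_v$ descends from $\omega^{\ell(v)}$ and $\ell(v)<j$.
\item Rename $\omega^j$ as $\omega_{(0,\dots,0,1)}$, with an index of length $j$.
\end{itemize}

The final system is feasible. Write the points of $\PG_{sn-1}(q)$ as pairs in $\F_q^{(s-1)n}\times\F_q^n$. Each solution defines a map $\varphi$ on these points by
\[
\varphi(p,v)=u_{p,v}\quad\text{for } p\ne0,\qquad \varphi(0,v)=\omega_v(f(v)).
\]
We check that $\varphi$ sends each line $\{y\}\cup\{x_t:t\in\F_q\}$, written as in Lemma \ref{lem:line}, into $E$.

If $\ell(y)\le(s-1)n$, then the first components of these $q+1$ points form a line of $F'$. The required condition is inherited from \eqref{eq:system}.

Otherwise $\ell(y)=(s-1)n+j$ for some $j\in[n]$, and the variable of $y$ descends from $\omega^j$. The vectors $x_t$ agree before position $\ell(y)$, and $x_t$ has entry $t$ there. So their variables descend, respectively, from the $q$ variables into which a single variable was split in step $j$. If that variable was some $u_{p,v}$, then the inherited condition $B$ puts the image of the line in $E$. If it was some $\omega_v$, then the line lies in $\{0\}\times\F_q^n$ and some color of $f$ occurs on it exactly once. The inherited condition $A$ then puts its image in $E$.

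The values of $\varphi$ are distinct real coordinates of the solution. By Fubini's theorem the maps sending all lines into $E$ form a set of positive measure, and the induction is complete.
$\hfill\blacksquare$

\vskip 2mm
We next describe the coordinates and the forms used for Theorem \ref{th3}. Let $J\ge2$ and $L\ge1$ be integers, and put $n=J^2L^2$. Label the $n$ coordinates by pairs $(i,c)$, where $i\in[J]$ and $c=(a,b)\in[JL]\times[L]$. Order them by $i$, and for equal $i$ by $a+ib$, breaking ties arbitrarily. Levels are taken with respect to this order.

The \emph{type} of the coordinate $(i,(a,b))$ is
\[
\theta=\bigl(i,\ 2a+(2i+1)b\bigr).
\]
There are at most $5J^2L$ types, and a coordinate is determined by its type together with $b$. For a type $\theta$ with first entry $i$ and for $r\in[J-1]$, define
\[
Q_{\theta,r}(z)=\sum_{c}z_{i,c}\,z_{i+r,c},\qquad P_{\theta,r}(z)=\sum_{c}z_{i,c}^2\,z_{i+r,c}.
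\]
The sums run over all $c$ such that $(i,c)$ has type $\theta$, and both forms are taken to be zero if $i+r>J$. For a point $z$ whose level has type $\theta$, put
\[
Q(z)=(Q_{\theta,r}(z))_{r\in[J-1]},\qquad P(z)=(P_{\theta,r}(z))_{r\in[J-1]}.
\]

\begin{lem}\label{lem:forms}
Consider a line as in Lemma \ref{lem:line}.
\begin{itemize}
\item[(i)] If $\ell(x)$ and $\ell(y)$ have the same type, then $Q(x_t)$ is a polynomial in $t$ of degree at most $2$ with $t^2$-coefficient $Q(y)$, and $P(x_t)$ is a polynomial of degree at most $3$ with $t^3$-coefficient $P(y)$.
\item[(ii)] If $\ell(x)=(i,c)$ and $\ell(y)=(i+r,c)$, then $Q(x_t)=Q(x)+tw$ and $P(x_t)=P(x)+tw'$ for some vectors $w,w'$ with $w_r=w'_r=1$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because the same homogeneous forms are used at all points of the line.

For (ii), let $c=(a,b)$ and let $\theta=(i,\tau)$ be the type of $(i,c)$. The vector $y$ vanishes at every coordinate $(i,c')$. Hence $Q(x_t)$ and $P(x_t)$ have degree at most $1$ in $t$, with
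\[
w_r=\sum_{c'}x_{i,c'}\,y_{i+r,c'},\qquad w'_r=\sum_{c'}x_{i,c'}^2\,y_{i+r,c'}.
\]
For every $c'=(a',b')$ in these sums,
\[
a'+ib'=\frac{\tau-b'}2,\qquad a'+(i+r)b'=\frac{\tau+(2r-1)b'}2.
\]
If $b'>b$, then $(i,c')$ precedes $(i,c)$, so $x_{i,c'}=0$. If $b'<b$, then $(i+r,c')$ precedes $(i+r,c)$, so $y_{i+r,c'}=0$. Only the term $c'=c$ remains, and it equals $1$.
\end{proof}

\begin{lem}\label{lem:pair}
Let $g$ and $h$ be polynomials of degree exactly $2$ and $3$, respectively, with coefficients in $\F_q$-vector spaces. Then at most one pair $\{t,t'\}$ of distinct elements of $\F_q$ satisfies both $g(t)=g(t')$ and $h(t)=h(t')$.
\end{lem}

\begin{proof}
Write $g=\sum g_jt^j$ and $h=\sum h_jt^j$. Dividing the two equations by $t-t'$ gives
\[
(t+t')g_2+g_1=0,\qquad \bigl((t+t')^2-tt'\bigr)h_3+(t+t')h_2+h_1=0.
\]
The first equation determines $t+t'$, and the second then determines $tt'$.
\end{proof}

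For a vector $v$ in an $\F_q$-space with a fixed ordered basis, let $\lambda(v)\in\F_q$ be its first nonzero coordinate, and put $\lambda(0)=0$. Then $\lambda(tv)=t\lambda(v)$, so $\lambda$ is injective on every one-dimensional subspace.

\vskip 2mm
\noindent\textbf{Proof of Theorem \ref{th3}}.
Given a coloring and a line as in Lemma \ref{lem:line}, call $t\in\F_q$ \emph{repeated} if $x_t$ has the same color as $x_{t'}$ for some $t'\ne t$. If the color of $y$ occurs on no $x_t$, then it occurs exactly once on the line. If at most $q-2$ elements are repeated, then two different colors occur exactly once among the $x_t$, and one of them is not the color of $y$. So a coloring is conflict-free provided that every line has the following property:
\begin{equation}\label{eq:goal}
\text{if some $x_{t_0}$ has the color of $y$, then at most $q-2$ elements are repeated.}
\end{equation}

\noindent\textbf{Claim 2.} Let $q\ge7$, let $M\ge8$ be a power of $q$, and put $J=\lfloor M/4\rfloor$, $L=JM^9$ and $n=J^2L^2$. Then $\cf(\PG_{n-1}(q))\le8q^3n/J$.

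\begin{proof}
Fix an ordered $\F_q$-basis of $\F_{M^3}$, and identify $[L]$ with $\F_{M^3}\times[L/M^3]$. For $v\in\F_q^{J-1}$ and $\xi\in\F_{M^3}$, put $v[\xi]=\sum_{r}v_r\xi^{r-1}$. This expression is $\F_q$-linear in $v$, and for $v\ne0$ it vanishes for fewer than $J$ values of $\xi$.

We use a standard cover-free family \cite{EFF}. Let $S_\xi\subseteq\F_M^2$, $\xi\in\F_{M^3}$, be the graphs of the $M^3$ polynomials of degree at most $2$ over $\F_M$, indexed arbitrarily. Each $S_\xi$ has $M\ge4J$ elements, and any two share at most two elements. So no $S_\xi$ is covered by fewer than $2J$ of the others.

Let $z$ be a point whose level $(i,c)$ has type $\theta$. Write $c=(a,b)$ and $b=(\xi,\sigma)\in\F_{M^3}\times[L/M^3]$, and put
\[
\alpha(z)=Q(z)[\xi],\qquad \beta(z)=P(z)[\xi].
\]
If $Q(z)$ and $P(z)$ are both nonzero, then the set
\[
R(z)=\{\xi'\in\F_{M^3}:Q(z)[\xi']\cdot P(z)[\xi']=0\}
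\]
has fewer than $2J$ elements. In this case choose $\pi(z)\in S_\xi$ lying in no $S_{\xi'}$ with $\xi'\in R(z)\setminus\{\xi\}$.

The color of $z$ consists of the three scalars $\lambda(Q(z))$, $\lambda(P(z))$, $\lambda(\alpha(z))$ and the label
\[
\begin{cases}
(1,c) & \text{if $Q(z)=0$ or $P(z)=0$},\\
(2,\theta,\sigma,\pi(z)) & \text{if $Q(z)\ne0$, $P(z)\ne0$ and $\alpha(z)\beta(z)=0$},\\
(3,\theta,\xi,\alpha(z),\beta(z)) & \text{if $\alpha(z)\beta(z)\ne0$}.
\end{cases}
\]
We call the first entry of the label its \emph{kind}. The number of labels is at most
\[
JL^2+5J^2L\cdot\frac{L}{M^3}\cdot M^2+5J^2L\cdot M^9=\frac nJ+\frac{5n}M+\frac{5n}J\le\frac{8n}J.
\]
It remains to verify \eqref{eq:goal}. Suppose that $y$ and $x_{t_0}$ have the same color.

If their label is of kind $1$, then their levels are $\ell(x)=(i,c)$ and $\ell(y)=(i+r,c)$ for some $r\ge1$. If $Q(x_{t_0})=0$, then Lemma \ref{lem:forms}(ii) gives $Q(x_t)=(t-t_0)w$ with $w\ne0$, so the scalars $\lambda(Q(x_t))$ are distinct. Otherwise $P(x_{t_0})=0$, and likewise the scalars $\lambda(P(x_t))$ are distinct. Thus no element is repeated.

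Now let the label be of kind $2$ or $3$. Then $\ell(x)$ and $\ell(y)$ have the same type. Let $\xi_x$ and $\xi_y$ be the values of $\xi$ belonging to these levels. We claim that
\begin{equation}\label{eq:lead}
Q(y)[\xi_x]\ne0\quad\text{and}\quad P(y)[\xi_x]\ne0.
\end{equation}
For kind $3$ this holds because $\xi_x=\xi_y$. For kind $2$, the two levels are distinct but have the same $\theta$ and $\sigma$, so $\xi_x\ne\xi_y$. As $\pi(y)=\pi(x_{t_0})\in S_{\xi_x}$, the choice of $\pi(y)$ forces $\xi_x\notin R(y)$, which is \eqref{eq:lead}.

By \eqref{eq:lead} and Lemma \ref{lem:forms}(i), the polynomials $g(t)=\alpha(x_t)$ and $h(t)=\beta(x_t)$ have degrees exactly $2$ and $3$. Whenever $g(t)h(t)\ne0$, the color of $x_t$ records both $g(t)$ and $h(t)$. One of the following holds.
\begin{itemize}
\item \emph{$g$ is injective on $\F_q$.} Then every repeated element is a root of $g$ or of $h$, so there are at most $1+3$ of them.
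\item \emph{$g$ has no root in $\F_q$.} Then every repeated element is a root of $h$ or belongs to the pair of Lemma \ref{lem:pair}, so there are at most $3+2$ of them.
\item \emph{$g$ is not injective on $\F_q$ and has a root there.} Write $g=g_2t^2+g_1t+g_0$. The first assumption gives $g_1\in\F_qg_2$, and the second then gives $g_0\in\F_qg_2$. Hence $\lambda(g(t))$ determines $g(t)$. If $x_t$ and $x_{t'}$ have the same color, then $g(t)=g(t')$. If this value is nonzero, then also $h(t)=h(t')$, since either the label has kind $3$ or both values of $h$ are zero. So every repeated element is a root of $g$ or belongs to the pair of Lemma \ref{lem:pair}, and there are at most $2+2$ of them.
\end{itemize}
In each case at most $5\le q-2$ elements are repeated.
\end{proof}

\noindent\textbf{Claim 3.} Let $q\in\{4,5\}$, let $D\ge1$ be an integer, and put $J=Dq^D$, $L=Jq^{J+D}$ and $n=J^2L^2$. Then $\cf(\PG_{n-1}(q))\le11n/D$.

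\begin{proof}
Let $P'(z)\in\F_q^D$ consist of the first $D$ entries of $P(z)$. Give a point $z$, whose level $(i,c)$ has type $\theta$, the color
\[
\begin{cases}
(1,c,\lceil i/D\rceil,\lambda(Q(z))) & \text{if $P'(z)=0$},\\
(2,c,P'(z)) & \text{if $P'(z)\ne0$ and $Q(z)=0$},\\
(3,\theta,Q(z),P'(z)) & \text{if $P'(z)\ne0$ and $Q(z)\ne0$}.
\end{cases}
\]
The number of colors is at most $qn/D+n/D+5n/J\le11n/D$. The color of $z$ always determines $P'(z)$ and $\lambda(Q(z))$, and it determines $Q(z)$ whenever $P'(z)\ne0$.

To verify \eqref{eq:goal}, suppose that $y$ and $x_{t_0}$ have the same color. If it is of kind $1$ or $2$, then $\ell(x)=(i,c)$ and $\ell(y)=(i+r,c)$ for some $r\ge1$, and Lemma \ref{lem:forms}(ii) applies. For kind $1$ we have $r<D$, so the vectors $P'(x_t)$ are distinct. For kind $2$ we have $Q(x_t)=(t-t_0)w$ with $w\ne0$, so the scalars $\lambda(Q(x_t))$ are distinct. In both cases no element is repeated.

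Let the color be of kind $3$, and translate the parameter so that $t_0=0$. By Lemma \ref{lem:forms}(i), the polynomial $h(t)=P'(x_t)$ has degree exactly $3$ and $h(0)\ne0$. Moreover, with $v=Q(y)=Q(x_0)\ne0$,
\[
g(t):=Q(x_t)=(t^2+1)v+tw
\]
for some vector $w$.

If $w\in\F_qv$, then $\lambda(g(t))$ determines $g(t)$. By Lemma \ref{lem:pair}, at most $2\le q-2$ elements are repeated.

If $w\notin\F_qv$, then $g$ is injective, so every repeated element is a root of $h$. There are at most three such roots, which settles $q=5$. If $q=4$ and three elements are repeated, then they are the three nonzero elements, and the corresponding points all have the same color. But both elements $t\in\F_4\setminus\F_2$ satisfy $t^2+1=t$, and hence $g(t)=t(v+w)$. Since $v+w\ne0$, they give different values of $\lambda(g(t))$, a contradiction.
\end{proof}

To pass to all dimensions we use the quotient construction of \cite{BCR}. Cut a vector of $\F_q^{sn}$ into $s$ blocks of length $n$. Color a point by the index of its first nonzero block together with the color of that block in a conflict-free coloring of $\PG_{n-1}(q)$. If $\ell(x)$ and $\ell(y)$ lie in different blocks, then the color of $y$ is unique on the line. If they lie in the same block, then the line projects onto a line of that block. So the coloring is conflict-free, and for $n\le m+1$ we get
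\[
\cf(\PG_m(q))\le\Bigl\lceil\frac{m+1}n\Bigr\rceil\cf(\PG_{n-1}(q))\le\frac{2(m+1)}n\,\cf(\PG_{n-1}(q)).
\]

For $q\ge7$, apply Claim 2 with the largest power $M$ of $q$ such that $M^{22}\le m$. Then $n=J^4M^{18}\le m$, and $J$ has order $m^{1/22}$. For $q\in\{4,5\}$, apply Claim 3 with the largest $D$ for which $n\le m$. As $\log\log n=O(D)$ in that claim, the maximality of $D$ gives $\log\log m=O(D)$. Both bounds follow.
$\hfill\blacksquare$

\vskip 2mm
\noindent\textbf{Proof of Theorem \ref{th1}}.
Let $n\ge2$ and $K=\cf(\PG_{n-1}(q))$. With $s=\lfloor m/n\rfloor+1$ we have $\PG_m(q)\subseteq\PG_{sn-1}(q)$, so Theorem \ref{th2}(ii) gives
\begin{equation}\label{eq:main}
\frac1{1-\gamma(\PG_m(q))}\le\frac{K^{q+1}}\eta+\frac{mK}{(1-\eta)n}.
\end{equation}
Take $\eta=\frac12$ and $n=\lfloor m^{1/(q+2)}\rfloor$. Since $K\le n$, we have $K^{q+1}\le m/n$, and therefore
\[
1-\gamma(\PG_m(q))\ge\frac{1}{4m}\cdot\frac nK.
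\]
By Theorem \ref{th3}, the ratio $n/K$ is at least a positive constant times $m^{1/(22q+44)}$ if $q\ge7$, and at least a positive constant times $\log\log m$ if $q\in\{4,5\}$.
$\hfill\blacksquare$

\vskip 2mm
\noindent\textbf{Proof of Corollary \ref{cor}}.
Inequality \eqref{eq:main} holds for every $q$. Fixing $n$, letting $m\to\infty$ and then letting $\eta\to0$ shows that the lower limit is at least $n/K$. Hence it is at least $\rho(q)$.

For the upper limit we may assume that $\rho(q)<\infty$. Then $\cf(\PG_m(q))\ge(m+1)/\rho(q)$, and Theorem \ref{th2}(i) gives the stated bound.

Finally, $\rho(q)=\infty$ for $q\ge4$ by Theorem \ref{th3}, and $\rho(2)\ge\frac32$ by the bound of \cite{BCR} quoted in Section \ref{sec1}. So for $q\ne3$ we have $m(1-\gamma(\PG_m(q)))>1$ for all large $m$.
$\hfill\blacksquare$

\section{Concluding Remark}

Table \ref{tab} compares the new bounds with the earlier ones. We have made no attempt to optimize the exponents.

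\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
$q$ & Earlier bound & This paper\\
\hline
$2$ & $1$ & $\rho(2)-o(1)$, where $\rho(2)\ge\frac32$\\
\hline
$3$ & $1$ & $\rho(3)-o(1)$, where $\rho(3)\ge1$\\
\hline
$4$ & $1+c/m$ & $c\log\log m$\\
\hline
$5$ & $1$ & $c\log\log m$\\
\hline
$q\ge7$ & $1$ & $c\,m^{1/(22q+44)}$\\
\hline
\end{tabular}
\caption{Lower bounds on $m(1-\gamma(\PG_m(q)))$ as $m\to\infty$, with $c=c(q)>0$. If $\rho(q)=\infty$, the entry $\rho(q)-o(1)$ means that the quantity tends to infinity.}
\label{tab}
\end{table}

We do not know the true order of $1-\gamma(\PG_m(q))$ for any $q$. It tends to $0$, by Theorem \ref{th2}(i) and the vector space Ramsey theorem \cite{GLR}. By Theorem \ref{th2}, it decays at a polynomial rate if and only if $\cf(\PG_m(q))$ grows at a polynomial rate.

For $q\in\{2,3\}$ the lines are too short for our colorings. In these two cases, however, Corollary \ref{cor} is an identity:
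\[
\lim_{m\to\infty}m\bigl(1-\gamma(\PG_m(q))\bigr)=\rho(q).
\]
For $q=2$, the limit is infinite if and only if $\F_2^n\setminus\{0\}$ can be partitioned into $o(n)$ sum-free sets. For $q=3$ there is a dichotomy. Either $\cf(\PG_m(3))=m+1$ for all $m$, and then $\gamma(\PG_m(3))=1-\frac1m$ for all $m$ by Theorems \ref{thm0} and \ref{th2}(i), or else $\rho(3)>1$ and this equality fails for all large $m$. We have not been able to decide which alternative holds.

\begin{thebibliography}{99}

\bibitem{BCR} A. Bishnoi, W. Cames van Batenburg and A. Ravi, The chromatic number of finite projective spaces, arXiv:2512.01760.

\bibitem{EFF} P. Erd\H{o}s, P. Frankl and Z. F\"uredi, Families of finite sets in which no set is covered by the union of $r$ others, Israel J. Math. 51 (1985), 79--89.

\bibitem{ELRS} G. Even, Z. Lotker, D. Ron and S. Smorodinsky, Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks, SIAM J. Comput. 33 (2003), 94--136.

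\bibitem{FC} X. Fang and Y. Chen, On the codegree Tur\'an density of projective geometries, arXiv:2607.09173.

\bibitem{FK} A. Frieze and R. Kannan, Quick approximation to matrices and applications, Combinatorica 19 (1999), 175--220.

\bibitem{GLR} R. L. Graham, K. Leeb and B. L. Rothschild, Ramsey's theorem for a class of categories, Adv. Math. 8 (1972), 417--433.

\bibitem{K} P. Keevash, A hypergraph regularity method for generalized Tur\'an problems, Random Structures Algorithms 34 (2009), 123--164.

\bibitem{KZ} P. Keevash and Yi Zhao, Codegree problems for projective geometries, J. Combin. Theory Ser. B 97 (2007), 919--928.

\bibitem{LW} Y. Lin and J. Wolf, On subsets of $\F_q^n$ containing no $k$-term progressions, European J. Combin. 31 (2010), 1398--1403.

\bibitem{L} N. Linial, Locality in distributed graph algorithms, SIAM J. Comput. 21 (1992), 193--201.

\bibitem{LS} L. Lov\'asz and B. Szegedy, Szemer\'edi's lemma for the analyst, Geom. Funct. Anal. 17 (2007), 252--270.

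\bibitem{M} D. Mubayi, The co-degree density of the Fano plane, J. Combin. Theory Ser. B 95 (2005), 333--337.

\bibitem{MZ} D. Mubayi and Yi Zhao, Co-degree density of hypergraphs, J. Combin. Theory Ser. A 114 (2007), 1118--1132.

\bibitem{ZG} T. Zhang and G. Ge, On the codegree density of $PG_m(q)$, SIAM J. Discrete Math. 35 (2021), 1548--1556.

\bibitem{Z} Yufei Zhao, Hypergraph limits: a regularity approach, Random Structures Algorithms 47 (2015), 205--226.

\end{thebibliography}

\end{document}
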